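\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{Optimality of Correlated Sampling via Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{correlated sampling}, two players who share randomness but cannot communicate each draw a sample from a distribution of their own, and they want the samples to coincide. For distributions within total variation distance $\delta$, they can keep the probability of disagreement to at most $2\delta/(1+\delta)$. Bavarian, Ghazi, Haramaty, Kamath, Rivest and Sudan proved that this bound is asymptotically optimal for every $\delta\in(0,1)$.

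We give a simpler proof of their theorem. One player receives the uniform distribution on $k$ rows of a square grid, and the other receives the uniform distribution on $k$ columns. The inputs can be chosen independently, yet their distance never varies. No concentration argument is therefore needed, and the theorem reduces to one exchange step and a geometric series.

The same construction shows that inputs at distance \emph{exactly} $\delta$ already force the bound. This answers a question of Angel and Spinka.
\end{abstract}

\section{Introduction}

Alice holds a distribution $P$ on a finite set $\Omega$, and Bob holds a distribution $Q$ on the same set. They see a common random seed and exchange no messages. Each must produce a sample from his or her own distribution, and the two samples should differ as rarely as possible. The natural benchmark is the total variation distance
\[
\dTV(P,Q) := \frac12\sum_{\omega\in\Omega}|P(\omega)-Q(\omega)|
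= 1-\sum_{\omega\in\Omega}\min\{P(\omega),Q(\omega)\}.
\]
We use the model of Bavarian et al.~\cite{BGH}. Write $\Delta_\Omega$ for the set of distributions on $\Omega$, and $[m]$ for $\{1,\dots,m\}$.

\begin{definition}
A \emph{correlated sampling strategy} for $\Omega$ consists of a probability space $\mathcal R$ and two maps $f,g:\Delta_\Omega\times\mathcal R\to\Omega$, measurable in the second argument. It has \emph{error} $\eps:[0,1]\to[0,1]$ if, whenever $\dTV(P,Q)\le\delta$ and $r\sim\mathcal R$,
\begin{center}
\begin{tabular}{ll}
\textbf{[Correctness]} & $f(P,r)$ has law $P$ and $g(Q,r)$ has law $Q$,\\[1mm]
\textbf{[Error guarantee]} & $\Pr_r[f(P,r)\ne g(Q,r)]\le\eps(\delta)$.
\end{tabular}
\end{center}
\end{definition}

Even players who know both inputs must disagree with probability at least $\dTV(P,Q)$. Broder's MinHash, and its extension to general distributions by Kleinberg and Tardos and by Holenstein, come within a factor of two of this.

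\begin{theorem}[\cite{Bro,KT,Hol}]\label{thm:upper}
Every finite set admits a correlated sampling strategy with error $\eps(\delta)=2\delta/(1+\delta)$.
\end{theorem}

The main theorem of~\cite{BGH} is a matching lower bound on large sets. Their proof gives the players uniform distributions on two independent random sets, each containing every point with probability $p$. Two rounds of best responses show that the players can do no better than to pick their least elements. The distance between these inputs is random, however, and may exceed $\delta$. The proof therefore also introduces a parameter $\delta'<\delta$, applies concentration bounds to the two sets and to their intersection, and accounts for the event that those bounds fail.

Shorter arguments are known for special values of $\delta$. For $\delta=1/d$ with $d$ an integer, it is enough to count disagreements among the $d$-subsets of a $(d+1)$-set. This is done by Angel and Spinka~\cite{AS}, Liu and Yin~\cite{LY}, and Daliri, Musco and Suresh~\cite{DMS}. See also Li and Anantharam~\cite{LA} on the optimality of the factor two. That count does not give the sharp bound at other distances. Angel and Spinka also recover the bound at all distances for couplings, using results in extremal combinatorics.

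We prove the theorem of~\cite{BGH} in full, with an explicit error term.

\begin{theorem}[Main Result]\label{thm:main}
Let $\delta\in(0,1)$, $n\ge4$ and $m=\lfloor\sqrt n\rfloor$. If a correlated sampling strategy for a set of size $n$ has error $\eps$, then
\begin{equation}\label{eq:main}
\eps(\delta)\ \ge\ 1-\frac{(1-\delta+2/m)^2}{1-\delta^2}.
\end{equation}
In particular, for all $\delta,\gamma\in(0,1)$ and all sufficiently large $n$, every such strategy satisfies
\[
\eps(\delta)\ \ge\ \frac{2\delta}{1+\delta}-\gamma.
\]
\end{theorem}

The new ingredient is the choice of inputs. \emph{Any} $k$ rows of a grid meet \emph{any} $k$ columns in exactly $k^2$ cells. So the two inputs can be independent while the promise on their distance holds with certainty.

Several ideas are inherited. From~\cite{BGH} we take the use of independent inputs, the observation that only the supports matter, and the principle that picking the least element is optimal. We prove that principle by a standard exchange argument for sums of squares, and claim no novelty for this step. As we recall it, the same extremal fact about $k$-subsets is among those used in~\cite{AS}.

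\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:lower} contains the whole proof of Theorem~\ref{thm:main} and relies on no outside result. Section~\ref{sec:exact} treats inputs at distance exactly $\delta$. Section~\ref{sec:discussion} lists two questions that the method leaves open.

\section{Lower bound from rows and columns}\label{sec:lower}

Fix $\delta\in(0,1)$ and an integer $m\ge2$, and put $k:=m-\lfloor\delta(m-1)\rfloor$. Then $1\le k\le m$ and
\begin{equation}\label{eq:k}
\frac{m-k}{m-1}\le\delta,\qquad \frac km\le 1-\delta+\frac2m.
\end{equation}
Below, $R$ and $C$ are independent, uniformly random $k$-subsets of $[m]$. They index rows and columns of the grid $[m]\times[m]$.

\begin{lemma}\label{lem:grid}
Suppose that Alice picks a cell $x(R)\in R\times[m]$ as a function of $R$, and Bob picks a cell $y(C)\in[m]\times C$ as a function of $C$. Then
\[
\Pr_{R,C}[x(R)=y(C)]\ \le\ \frac{(k/m)^2}{1-\delta^2}.
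\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be the laws of $x(R)$ and $y(C)$. Let $a_i=\sum_j\alpha_{ij}$ be the probability that Alice uses row $i$, and $b_j=\sum_i\beta_{ij}$ the probability that Bob uses column $j$. By independence,
\[
\Pr[x(R)=y(C)]=\sum_{i,j}\alpha_{ij}\beta_{ij}
\le\frac12\sum_{i,j}\bigl(\alpha_{ij}^2+\beta_{ij}^2\bigr)
\le\frac12\sum_i a_i^2+\frac12\sum_j b_j^2.
\]
By symmetry, it suffices to show that $\sum_i a_i^2\le(k/m)^2/(1-\delta^2)$.

Take a rule $x$ that maximizes $\sum_i a_i^2$, and number the rows so that $a_1\ge\dots\ge a_m$. This rule always uses row $\min R$. Indeed, suppose that on some set $R$ it used a row $i'>i=\min R$. Switching to row $i$ on that one set would move mass $\eta=1/\binom mk$ from $a_{i'}$ to $a_i$, and so increase the sum by $2\eta(a_i-a_{i'})+2\eta^2>0$.

Hence $a_i=\Pr[\min R=i]=\binom{m-i}{k-1}\big/\binom mk$. This sequence starts at $a_1=k/m$, vanishes for $i>m-k+1$, and for $1\le i\le m-k$ satisfies
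\[
\frac{a_{i+1}}{a_i}=\frac{m-k-(i-1)}{m-1-(i-1)}\le\frac{m-k}{m-1}\le\delta.
\]
Therefore $\sum_i a_i^2\le(k/m)^2(1+\delta^2+\delta^4+\cdots)=(k/m)^2/(1-\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $m^2$ points of $\Omega$ with the grid. Let $P_R$ be uniform on $R\times[m]$, and let $Q_C$ be uniform on $[m]\times C$. The two supports have $km$ cells each and share $k^2$ cells. So for \emph{every} $R$ and $C$,
\[
\dTV(P_R,Q_C)=1-\frac km\le\delta.
\]
By correctness, for almost every seed $r$ all of the finitely many outputs $f(P_R,r)$ and $g(Q_C,r)$ lie in their respective supports. Apply Lemma~\ref{lem:grid} for each such $r$, and average over $r$. With the error guarantee and~\eqref{eq:k}, this gives
\[
1-\eps(\delta)\ \le\ \Pr_{r,R,C}\bigl[f(P_R,r)=g(Q_C,r)\bigr]\ \le\ \frac{(1-\delta+2/m)^2}{1-\delta^2},
\]
which is~\eqref{eq:main}. As $n\to\infty$, the last expression tends to $\frac{1-\delta}{1+\delta}=1-\frac{2\delta}{1+\delta}$.
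\end{proof}

\section{Correlated sampling at a prescribed distance}\label{sec:exact}

The value $\eps(\delta)$ controls all pairs at distance \emph{at most} $\delta$. Angel and Spinka~\cite{AS} consider guarantees that may depend on the exact distance in an arbitrary way.

\begin{definition}[\cite{AS}]
A function $\varphi:[0,1]\to[0,1]$ is a \emph{disagreement bound} if every finite family of distributions has a coupling $(X_P)_P$, with $X_P$ of law $P$, such that $\Pr[X_P\ne X_Q]\le\varphi(\dTV(P,Q))$ for all $P$ and $Q$ in the family.
\end{definition}

They show that $2\delta/(1+\delta)$ is a disagreement bound. They also show that no disagreement bound is smaller at $\delta=1/d$, at $\delta=1-1/d$, or at certain other rationals. For general $\delta$ they obtain this conclusion when $\varphi$ is non-decreasing, and they ask whether that assumption can be dropped. Since all row--column pairs are equally far apart, the grid shows that it can.

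\begin{theorem}\label{thm:exact}
Every disagreement bound $\varphi$ satisfies $\varphi(\delta)\ge 2\delta/(1+\delta)$ for all $\delta\in(0,1)$.
\end{theorem}

\begin{proof}
Fix $\delta$ and $m\ge2$, and define $k$, $P_R$ and $Q_C$ as in Section~\ref{sec:lower}. Since $k/m\ge1-\delta$, the number $\lambda:=(1-\delta)m/k$ lies in $(0,1]$. Add two points $u\ne v$ outside the grid, with point masses $\mathbf 1_u$ and $\mathbf 1_v$, and set
\[
P'_R:=\lambda P_R+(1-\lambda)\mathbf 1_u,\qquad
Q'_C:=\lambda Q_C+(1-\lambda)\mathbf 1_v.
\]
Then $\dTV(P'_R,Q'_C)=1-\lambda k/m=\delta$ for every $R$ and $C$. By the definition of $\varphi$, all these distributions can be coupled by variables $X_R\sim P'_R$ and $Y_C\sim Q'_C$ with $\Pr[X_R=Y_C]\ge1-\varphi(\delta)$ for every $R$ and $C$.

Whenever $X_R=u$, replace it by a fixed cell of $R\times[m]$. Whenever $Y_C=v$, replace it by a fixed cell of $[m]\times C$. Almost surely this destroys no agreement, because $Y_C\neq u$ and $X_R\neq v$. Lemma~\ref{lem:grid} now applies to almost every outcome of the coupling, and averaging gives
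\[
1-\varphi(\delta)\le\frac{(1-\delta+2/m)^2}{1-\delta^2}.
\]
Let $m\to\infty$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

\subsection{Dependence on the size of the set}
For fixed $\delta$, Theorems~\ref{thm:upper} and~\ref{thm:main} determine the optimal error on $n$ points to within an additive $O(n^{-1/2})$. The square root appears because a grid on $n$ points has only $\sqrt n$ rows. We do not know whether the true gap is $O(1/n)$ for every $\delta$.

\subsection{Sets of prescribed sizes}
A conjecture of Rivest, stated in~\cite{BGH}, concerns uniform distributions on sets of sizes $a$ and $b$ that share exactly $\ell\ge2$ points. It predicts that no strategy can guarantee agreement with probability greater than $\ell/(a+b-\ell)$. Our inputs have this form, with $a=b=km$ and $\ell=k^2$, and the predicted value is $k/(2m-k)$. Lemma~\ref{lem:grid} matches this value in the limit $m\to\infty$ with $\delta$ fixed. It does not decide the exact statement for finite parameters.

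\end{document}
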